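\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hd}{\mathcal{H}^{n-1}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title{Exact shape reconstruction by semidefiniteness tests in electrical impedance tomography with a non-self-adjoint background}
\author{Claude}
\date{Autonomous unpublished manuscript}
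\maketitle

\begin{abstract}
The monotonicity method of electrical impedance tomography recovers the outer shape of an inclusion from operator inequalities for the Neumann-to-Dirichlet map. Its justification has required a background that is self-adjoint, up to a constant factor, on a region connecting the electrodes to the inclusion. This fails for alternating currents in a general inhomogeneous or anisotropic body. In this paper we remove the requirement. The classical test is replaced by the semidefiniteness of a $2\times2$ operator matrix that involves both the background equation and its adjoint. We prove that this test characterizes the outer shape from local data, in any dimension $n\geq2$, for every bounded complex anisotropic background with the unique continuation property. Conditions on the contrast are imposed only near the outer boundary of the inclusion. For jumps across a flat interface the condition is optimal: the excluded jumps are those of perfectly matched layers, and each of them occurs on an invisible inclusion. We also show that a regularized algorithm finds the shape on a grid with at most one test per cell.
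\end{abstract}

\section{Introduction}

\emph{Electrical impedance tomography} (EIT) forms images of the interior of a body from currents and voltages on its surface. Most devices use alternating currents, and so they respond to the permittivity of the body as well as to its conductivity. Both quantities vary from one tissue or material to another, and both depend on direction in fibrous and layered media. We refer to \cite{Borcea,Cheney} for the physical background and for applications.

At a fixed frequency the electric potential obeys
\begin{equation}\label{eq:intro}
\nabla\cdot(A\nabla u)=0\quad\text{in }\Omega,
\end{equation}
where the \emph{admittivity} $A$ is a complex matrix-valued function. Measurements on a part $\Gamma$ of the boundary are described by the local \emph{Neumann-to-Dirichlet map} $\Lambda(A)$. We study the problem of finding the set $D$ on which $A$ differs from a known background $A_0$.

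Several direct approaches to this problem exist. Singular solutions and the probe method \cite{Isakov,Ikehata98} locate inclusions with a regular boundary. The enclosure method gives the convex hull, also in a constant complex background \cite{Ikehata02}, and complex spherical waves reach some non-convex parts \cite{Ide}. The factorization method \cite{Bruhl} allows absorbing inclusions in a non-absorbing background \cite{Kirsch}, and it applies to homogeneous complex backgrounds \cite{HarrachSeo}.

The \emph{monotonicity method} \cite{Tamburrino} asks very little of the inclusion, and its tests are easy to regularize \cite{GS17}. Harrach and Ullrich \cite{HU} proved for real coefficients, under a definiteness condition, that a set $C$ with connected complement contains $D$ if and only if
\begin{equation}\label{eq:classical}
-\beta S_C\leq\Lambda(A)-\Lambda(A_0)\leq\beta S_C
\end{equation}
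for some $\beta>0$. Here $S_C$ measures the energy in $C$ of the background potentials. A version for homogeneous complex backgrounds appears in \cite{HLU}. The most general extension we know of, and the work closest to ours, is due to Garde, Johansson and Zacharopoulos \cite{GJZ}. It covers non-self-adjoint anisotropic inclusions, provided that they can be reached from $\Gamma$ through a region where the background is self-adjoint.

This proviso comes from the method of proof. The monotonicity inequalities for complex coefficients contain an error term wherever the background has a skew-adjoint part. The localized potentials \cite{Gebauer} inserted into these inequalities are uncontrolled along the path from $\Gamma$ to the inclusion. Hence the error term has to vanish along that path. To our knowledge, it has remained open whether semidefiniteness tests characterize inclusions in a general complex background, even in a smooth scalar one.

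We answer this question affirmatively. In place of \eqref{eq:classical} we test whether
\begin{equation}\label{eq:new}
\begin{pmatrix}\beta S_C&F^*\\ F&\beta S_C^\dagger\end{pmatrix}\geq0,\qquad F=\Lambda(A)-\Lambda(A_0),
\end{equation}
where $S_C^\dagger$ is the counterpart of $S_C$ for the adjoint background. For self-adjoint coefficients, \eqref{eq:new} is equivalent to \eqref{eq:classical}. Our main result (Theorem~\ref{thm:main}) states that, for all $\beta$ above an explicit bound, \eqref{eq:new} holds exactly when $D\subseteq C$. The only global hypothesis on the background is unique continuation. Almost every point of the outer boundary of $D$ has to satisfy one of three local conditions. The first extends the classical sign condition to smooth complex scalar backgrounds, and it requires neither regularity of $D$ nor a lower bound on the contrast. The second is a pointwise matrix inequality for measurable anisotropic coefficients. The third admits every jump that is not perfectly matched, and this restriction cannot be removed (Theorem~\ref{thm:pml}).

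The proofs borrow several ideas. The bilinear inequality behind \eqref{eq:new} is of the kind used in the no-response test for obstacles \cite{Potthast}. For the first condition we use the spherical waves of \cite{Ide}, now in pairs, with an energy argument familiar from the factorization method \cite{Kirsch}. The second condition is related to $T$-coercivity for the interior transmission problem \cite{BCH}. The invisible inclusions are built by the complex coordinate stretching of \cite{Berenger,Chew}. No monotonicity inequality is used.

The paper is organized as follows. Section~\ref{sec:model} introduces the model and the test. The main theorem is stated and proved in section~\ref{sec:main}. Section~\ref{sec:pml} treats perfectly matched jumps, and section~\ref{sec:alg} gives the regularized algorithm. The special solutions needed in section~\ref{sec:main} are constructed in the appendix.

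\section{Electrical impedance tomography with complex admittivity}\label{sec:model}

In this section we fix the measurement model, define the test, and show that every set containing the inclusion passes it.

\subsection{Continuum model}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain with connected boundary, and let $\Gamma\subseteq\partial\Omega$ be non-empty and relatively open. Functions are complex-valued. The product $\xi\cdot\eta=\sum_i\xi_i\eta_i$ is bilinear, and $\re B=(B+B^*)/2$ for a matrix $B$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Gamma)$, linear in the first argument, and $\|\cdot\|_X$ for the $L^2$-norm over a set $X$. The admissible admittivities are
\[
\Acal=\{A\in L^\infty(\Omega;\C^{n\times n}):\ \re A\geq c_AI\ \text{a.e.\ for some }c_A>0\}.
\]
Let $L^2_\diamond(\Gamma)$ and $H^1_\diamond(\Omega)$ consist of the functions with zero mean on $\Gamma$. For $A\in\Acal$ and $f\in L^2_\diamond(\Gamma)$, the Lax--Milgram theorem gives a unique $u\in H^1_\diamond(\Omega)$ with
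\begin{equation}\label{eq:forward}
\int_\Omega A\nabla u\cdot\nabla\bar\phi\,dx=\langle f,\phi\rangle\quad\text{for all }\phi\in H^1(\Omega).
\end{equation}
We set $\Lambda(A)f=u|_\Gamma$. This defines a compact operator on $L^2_\diamond(\Gamma)$.

A \emph{test set} is a compact set $C\subset\Omega$ such that $\Omega\setminus C$ is connected. If $K\subset\Omega$ is compact, exactly one component of $\Omega\setminus K$ contains all points of $\Omega$ close to $\partial\Omega$. The complement in $\Omega$ of this component is denoted by $K^\bullet$. It is the smallest test set containing $K$.

\begin{definition}\label{def:ucp}
A coefficient $B\in\Acal$ has the \emph{unique continuation property} if the following holds for every test set $K$. If $v\in H^1(\Omega)$, $v|_\Gamma=0$, and $\int_\Omega B\nabla v\cdot\nabla\bar\phi\,dx=0$ for all $\phi\in H^1(\Omega)$ that vanish near $K$, then $v=0$ in $\Omega\setminus K$.
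\end{definition}

To verify the property, one extends $v$ by zero across $\Gamma$ and applies interior unique continuation. Thus it holds if $B$ is real-analytic near $\overline\Omega$. It also holds if $B$ is the product of a complex Lipschitz function and a real, symmetric, uniformly positive definite Lipschitz matrix \cite[Theorem 17.2.6]{Hormander}.

\begin{definition}\label{def:inc}
Let $A,A_0\in\Acal$, and assume that $A_0$ and $A_0^*$ have the unique continuation property. Put $M=A-A_0$, and assume that the essential support $D$ of $M$ is a compact subset of $\Omega$. We call $D$ an \emph{inclusion} in the background $A_0$, and $D^\bullet$ its \emph{outer shape}.
\end{definition}

These assumptions are in force throughout. No unique continuation is required of $A$.

\subsection{A semidefiniteness test for pairs of currents}

Let $u_f$ solve \eqref{eq:forward} with coefficient $A_0$ and current $f$, and let $v_g$ solve it with coefficient $A_0^*$ and current $g$. For a test set $C$, define non-negative operators on $L^2_\diamond(\Gamma)$ by
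\[
\langle S_Cf,f\rangle=\|\nabla u_f\|_C^2,\qquad\langle S_C^\dagger g,g\rangle=\|\nabla v_g\|_C^2.
\]
They depend only on the background, and they are linear in the characteristic function of $C$. For $\beta>0$, let $T_\beta(C)$ be the self-adjoint operator matrix in \eqref{eq:new}. Its quadratic form at $(f,g)$ is
\[
\beta\|\nabla u_f\|_C^2+\beta\|\nabla v_g\|_C^2+2\re\langle Ff,g\rangle.
\]
Replacing $g$ by its complex multiples, we see that $T_\beta(C)\geq0$ if and only if
\begin{equation}\label{eq:bilinear}
|\langle Ff,g\rangle|\leq\beta\|\nabla u_f\|_C\|\nabla v_g\|_C\quad\text{for all }f,g\in L^2_\diamond(\Gamma).
\end{equation}

We shall also need potentials that are not defined in all of $\Omega$. A \emph{background solution near} a compact set $K$ is an $H^1$-solution of $\nabla\cdot(A_0\nabla u)=0$ in an open neighbourhood of $K$. An \emph{adjoint solution} is defined in the same way with $A_0^*$. For a background solution $u$ near $D$, the \emph{scattered potential} $w=w[u]\in H^1_\diamond(\Omega)$ is defined by either of the equivalent identities
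\begin{align}
\int_\Omega A\nabla w\cdot\nabla\bar\phi\,dx&=-\int_DM\nabla u\cdot\nabla\bar\phi\,dx,\label{eq:w1}\\
\int_\Omega A_0\nabla w\cdot\nabla\bar\phi\,dx&=-\int_DM\nabla(u+w)\cdot\nabla\bar\phi\,dx,\label{eq:w2}
\end{align}
for all $\phi\in H^1(\Omega)$. Put
\[
\bb(u,v)=\int_DM\nabla(u+w[u])\cdot\nabla\bar v\,dx.
\]
The function $u_f+w[u_f]$ solves \eqref{eq:forward}. This fact and the choice $\phi=v_g$ in \eqref{eq:w2} give
\begin{equation}\label{eq:pairing}
Ff=w[u_f]|_\Gamma,\qquad\langle w[u],g\rangle=-\bb(u,v_g).
\end{equation}

\begin{proposition}\label{prop:easy}
Let $\beta_0=\|M\|_{L^\infty}(1+\|M\|_{L^\infty}/c_A)$. Then
\begin{equation}\label{eq:bbound}
|\bb(u,v)|\leq\beta_0\|\nabla u\|_D\|\nabla v\|_D.
\end{equation}
In particular, $D\subseteq C$ implies $T_\beta(C)\geq0$ for every $\beta\geq\beta_0$.
\end{proposition}

\begin{proof}
Taking $\phi=w$ in \eqref{eq:w1} gives $\|\nabla w\|_\Omega\leq c_A^{-1}\|M\|_{L^\infty}\|\nabla u\|_D$, and \eqref{eq:bbound} follows. By \eqref{eq:pairing}, this implies \eqref{eq:bilinear} when $D\subseteq C$.
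\end{proof}

\section{Characterization of the outer shape}\label{sec:main}

A converse of Proposition~\ref{prop:easy} needs some hypothesis on the contrast, because a change of variables inside $\Omega$ alters $A$ without altering $\Lambda(A)$. We first describe our hypotheses and state the theorem. The rest of the section contains its proof.

\subsection{Detectable boundary points}

Let $B$ be a constant matrix with $\re B>0$, let $\nu\in\R^n$ be a unit vector, and let $\xi\in\R^n\setminus\{0\}$ be orthogonal to $\nu$. The quadratic equation
\begin{equation}\label{eq:roots}
(i\xi+\mu\nu)\cdot B(i\xi+\mu\nu)=0
\end{equation}
has no root $\mu$ on the imaginary axis. Deforming $B$ linearly to $I$, we find that its roots satisfy $\re\mu_-<0<\re\mu_+$. Define
\[
m_B(\xi)=\nu\cdot B(i\xi+\mu_+\nu).
\]
This is the symbol of the Dirichlet-to-Neumann map of the half-space $\{x\cdot\nu<0\}$.

We call $x_0\in\partial D^\bullet$ \emph{one-sided} if it has arbitrarily small open neighbourhoods $U$ for which $U\setminus D^\bullet$ is connected. This is the case if $D^\bullet$ is, near $x_0$, the region below the graph of a continuous function.

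\begin{definition}\label{def:det}
A point $x_0\in\partial D^\bullet$ is \emph{detectable} if one of the following holds.
\begin{itemize}
\item[(a)] \emph{Sectorial contrast.} In a neighbourhood of $x_0$ we have $A_0=\gamma_0I$ and $A=\gamma I$, where $\gamma_0$ is of class $C^\infty$, and for some constant $a\in\C$,
\begin{equation}\label{eq:sector}
\re\Big(a\,\frac{\gamma-\gamma_0}{\gamma_0}\Big)\geq|\gamma-\gamma_0|,\qquad
\re\Big(a\,\frac{\gamma-\gamma_0}{\gamma}\Big)\geq|\gamma-\gamma_0|\quad\text{a.e.}
\end{equation}

\item[(b)] \emph{Coercive contrast.} There are a neighbourhood $U$ of $x_0$ and constants $a,b,c\in\C$ such that
\begin{equation}\label{eq:coercive}
\re\big[a\,(ME+AZ)\cdot\bar E+b\,A_0E\cdot\bar Z+c\,A(E+Z)\cdot\bar Z\big]\geq|ME|^2
\end{equation}
for all $E,Z\in\C^n$, a.e.\ in $U$. If $x_0$ is one-sided, \eqref{eq:coercive} is required only a.e.\ in $U\cap D^\bullet$.

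\item[(c)] \emph{Unmatched jump.} The point $x_0$ is one-sided, and there are a unit vector $\nu$ and constant matrices $B,B_0$ with $m_B\not\equiv m_{B_0}$ such that, as $r\to0$,
\[
A_0(x_0+r\,\cdot)\to B_0\ \text{ in }L^1_{\rm loc}(\R^n),\qquad
A(x_0+r\,\cdot)\to B\ \text{ in }L^1_{\rm loc}(\{x\cdot\nu<0\}).
\]
Moreover, each compact subset of $\{x\cdot\nu>0\}$ is disjoint from $(D^\bullet-x_0)/r$ for small $r$.
\end{itemize}
\end{definition}

Below, $\Hd$ denotes the $(n-1)$-dimensional Hausdorff measure. It need not be finite on $\partial D^\bullet$.

\begin{theorem}\label{thm:main}
Let $A$ and $A_0$ be as in Definition~\ref{def:inc}, and suppose that $\Hd$-almost every point of $\partial D^\bullet$ is detectable. Then, for any test set $C$ and any $\beta>0$,
\[
T_\beta(C)\geq0\quad\text{implies}\quad D\subseteq C.
\]
Consequently, for every positive $\beta\geq\beta_0$,
\begin{equation}\label{eq:shape}
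D^\bullet=\bigcap\{C\text{ test set}:\ T_\beta(C)\geq0\}.
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:sector} says that the two relative contrasts stay in a common closed sector with vertex $0$ and opening less than $\pi$. Put $\kappa=\gamma/\gamma_0$. The condition holds if, near $x_0$, the function $\kappa$ is real with $\kappa\geq1$, or real with $\kappa\leq1$. It holds if $\im\kappa\geq\veps|\kappa-1|$, or if $-\im\kappa\geq\veps|\kappa-1|$, for some $\veps>0$. It also holds if $\kappa$, restricted to $\{\kappa\neq1\}$, has a limit different from $1$ at $x_0$, since that limit is not a negative number. The set $\{\kappa\neq1\}$ is only required to be measurable.
\end{remark}

\begin{remark}\label{rem:b}
Let $q$ be the left-hand side of \eqref{eq:coercive}. The constants can be rescaled, so it suffices to have $q\geq\veps|ME|^2$ for some $\veps>0$. Put $G=E+Z$, $J_0=A_0E$ and $J=AG$. The choices $(a,b,c)=(1,-2,1)$ and $(a,b,c)=(-1,0,1)$ give, respectively,
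\begin{align*}
q&=(\re A)G\cdot\bar G-2\re(J_0\cdot\bar G)+\re(A_0^{-1})J_0\cdot\bar J_0,\\
q&=(\re A_0)E\cdot\bar E-2\re(J\cdot\bar E)+\re(A^{-1})J\cdot\bar J.
\end{align*}
Hence a one-sided point satisfies (b) if, a.e.\ on $D^\bullet$ near that point,
\[
\re A\geq\big(\re(A_0^{-1})\big)^{-1}+\veps I,
\]
or if the same holds with $A$ and $A_0$ interchanged. When $A$ and $A_0$ are self-adjoint near $x_0$, the two forms equal $MG\cdot\bar G+A_0Z\cdot\bar Z$ and $-ME\cdot\bar E+AZ\cdot\bar Z$. So (b) also covers the classical local conditions $M\geq0$ and $M\leq0$.
\end{remark}

\begin{remark}
Suppose that $D^\bullet$ is the closure of a Lipschitz domain, and that $A_0$ and $A|_{D^\bullet}$ are continuous at the points of $\partial D^\bullet$. By Rademacher's theorem, at $\Hd$-almost every such point condition (c) reduces to $m_B\not\equiv m_{B_0}$. Since $m_{\gamma I}(\xi)=\gamma|\xi|$, every non-zero scalar jump qualifies.
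\end{remark}

\subsection{Runge approximation and localized potentials}

The first two lemmas are standard, and we include the proofs for completeness. For a compact set $K$ we write $\|u\|_{1,K}^2=\|u\|_K^2+\|\nabla u\|_K^2$.

\begin{lemma}\label{lem:runge}
Let $K$ be a test set. Every background solution near $K$ is a limit, with respect to $\|\cdot\|_{1,K}$, of functions $u_f+c$ with $f\in L^2_\diamond(\Gamma)$ and $c\in\C$. Likewise, every adjoint solution near $K$ is a limit of functions $v_g+c$.
\end{lemma}

\begin{proof}
Let $(h,H)\in L^2(K)^{1+n}$, and suppose that $\ell(\phi)=\int_K(h\bar\phi+H\cdot\nabla\bar\phi)\,dx$ vanishes on all $u_f+c$. As $\ell(1)=0$, there is a $v\in H^1_\diamond(\Omega)$ with $\int_\Omega A_0^*\nabla v\cdot\nabla\bar\phi\,dx=\ell(\phi)$ for all $\phi\in H^1(\Omega)$. Taking $\phi=u_f$ gives $\langle v,f\rangle=0$ for all $f$. Thus $v|_\Gamma=0$, and unique continuation yields $v=0$ outside $K$.

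Now let $u$ be a background solution near $K$. Then $v$ is a legitimate test function for its equation. After cutting $u$ off away from $K$, we obtain $\overline{\ell(u)}=\int A_0\nabla u\cdot\nabla\bar v\,dx=0$. This proves the first claim. The second follows by interchanging $A_0$ and $A_0^*$.
\end{proof}

We say that a sequence \emph{concentrates at} $x_0$ if it is bounded in $L^2(\Omega)$ and tends to zero in $L^2(\Omega\setminus V)$ for every neighbourhood $V$ of $x_0$. Such a sequence tends weakly to zero.

\begin{lemma}\label{lem:conc}
Let $B\in\Acal$, let $H_j\rightharpoonup0$ in $L^2(\Omega)^n$, and let $w_j\in H^1_\diamond(\Omega)$ satisfy
\[
\int_\Omega B\nabla w_j\cdot\nabla\bar\phi\,dx=\int_\Omega H_j\cdot\nabla\bar\phi\,dx\quad\text{for all }\phi\in H^1(\Omega).
\]
Then $w_j$ is bounded in $H^1(\Omega)$ and tends to zero in $L^2(\Omega)$. If $H_j$ concentrates at $x_0$, so does $\nabla w_j$.
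\end{lemma}

\begin{proof}
The solution operator is bounded and linear, so $w_j\rightharpoonup0$ in $H^1(\Omega)$. Rellich's theorem gives the first claim. For the second, take $\phi=\eta w_j$, where $\eta\geq0$ is smooth, vanishes near $x_0$, and equals $1$ outside $V$. This gives $\int_\Omega\eta B\nabla w_j\cdot\nabla\bar w_j\,dx\to0$. Now take real parts.
\end{proof}

Next we construct localized potentials \cite{Gebauer} that also tend weakly to zero. As in \cite{HPS}, this is done by imposing finitely many linear constraints on each of them.

\begin{lemma}\label{lem:loc}
Let $K_0$ be a test set with $D\not\subseteq K_0$. There are functions $u_j=u_{f_j}+c_j$ such that
\[
\|u_j\|_{1,K_0}\to0,\qquad\|M\nabla u_j\|_\Omega=1,\qquad M\nabla u_j\rightharpoonup0\ \text{ in }L^2(\Omega)^n.
\]
\end{lemma}

\begin{proof}
Fix $j$. The set $\{M\neq0\}\setminus K_0$ has positive measure, so it contains distinct points $p_0,\dots,p_j$ that are Lebesgue points of both $A_0$ and $M$. Choose $\xi_i$ with $M(p_i)\xi_i\neq0$. Let $h_i$ solve the background equation in the ball $B(p_i,2r)$ with boundary values $\xi_i\cdot x$. Testing with $h_i-\xi_i\cdot x$ gives
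\[
\|\nabla h_i-\xi_i\|_{B(p_i,2r)}\leq c_{A_0}^{-1}\|(A_0-A_0(p_i))\xi_i\|_{B(p_i,2r)}=o(r^{n/2}).
\]
Hence we can fix $r$ so small that $\|M\nabla h_i\|_{B(p_i,r)}\neq0$ for all $i$, and that the closures of the balls $B(p_i,2r)$ are disjoint subsets of $\Omega\setminus K_0$. Rescale $h_i$ so that this norm is $1$.

The set $K_1=K_0\cup\bigcup_i\overline{B(p_i,r)}$ is a test set. Extended by zero near the other pieces of $K_1$, each $h_i$ is a background solution near $K_1$. Given $\veps>0$, Lemma~\ref{lem:runge} provides functions $\tilde h_i$ of the form $u_f+c$ with $\|\tilde h_i-h_i\|_{1,K_1}\leq\veps/\sqrt{j+1}$.

Fix an orthonormal basis of $L^2(\Omega)^n$, independent of $j$. There is a unit vector $(t_0,\dots,t_j)\in\C^{j+1}$ such that, for $u=\sum_it_i\tilde h_i$, the field $M\nabla u$ is orthogonal to the first $j$ basis vectors. Moreover,
\[
\|u\|_{1,K_0}\leq\veps,\qquad\|M\nabla u\|_\Omega\geq1-\veps\|M\|_{L^\infty}.
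\]
Choose $\veps\leq1/j$ with $\veps\|M\|_{L^\infty}\leq1/2$, and set $u_j=u/\|M\nabla u\|_\Omega$.
\end{proof}

\subsection{Sets that pass the test}

For the rest of the section, fix $\beta>0$ and a test set $C$ with $T_\beta(C)\geq0$. Put
\[
K=(C\cup D)^\bullet,\qquad O=\Omega\setminus K,\qquad\Sigma=\partial O\cap(\Omega\setminus C).
\]
Since $O$ is a component of the open set $\Omega\setminus(C\cup D)$ and $O\subseteq\Omega\setminus D^\bullet$, we have
\begin{equation}\label{eq:sigma}
\Sigma\subseteq D\cap\partial D^\bullet.
\end{equation}
A one-sided point of $\Sigma$ has arbitrarily small neighbourhoods $U\subseteq\Omega\setminus C$ with
\begin{equation}\label{eq:onesided}
U\setminus D^\bullet\subseteq O.
\end{equation}
Indeed, $U\setminus D^\bullet$ can be taken connected, it avoids $C\cup D$, and it meets $O$.

The next lemma says that, as seen from $O$, the scattered potential is produced by a source in $C$ whose size is controlled by the incident energy in $C$.

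\begin{lemma}\label{lem:pass}
Let $u$ be a background solution and $v$ an adjoint solution near $K$. Then
\begin{equation}\label{eq:pass}
|\bb(u,v)|\leq\beta\|\nabla u\|_C\|\nabla v\|_C.
\end{equation}
Moreover, there is a $y\in H^1_\diamond(\Omega)$ such that
\begin{equation}\label{eq:y}
\nabla\cdot(A_0\nabla y)=0\ \text{ in }\Omega\setminus C,\qquad y=w[u]\ \text{ in }O,\qquad\|\nabla y\|_\Omega\leq\frac{\beta}{c_{A_0}}\|\nabla u\|_C.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bilinear} and \eqref{eq:pairing}, inequality \eqref{eq:pass} holds for $u=u_f$ and $v=v_g$. Lemma~\ref{lem:runge} and \eqref{eq:bbound} extend it to all $u$ and $v$.

In particular, $|\langle w[u],g\rangle|\leq\beta\|\nabla u\|_C\|\nabla v_g\|_C$ for all $g$. By the Riesz representation theorem, there is an $H\in L^2(C)^n$ with $\|H\|_C\leq\beta\|\nabla u\|_C$ and
\[
\langle w[u],g\rangle=\int_CH\cdot\nabla\bar v_g\,dx\quad\text{for all }g\in L^2_\diamond(\Gamma).
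\]
Define $y\in H^1_\diamond(\Omega)$ by $\int_\Omega A_0\nabla y\cdot\nabla\bar\phi\,dx=\int_CH\cdot\nabla\bar\phi\,dx$ for all $\phi\in H^1(\Omega)$. It has the first and third properties in \eqref{eq:y}. Taking $\phi=v_g$ shows that $y=w[u]$ on $\Gamma$. In view of \eqref{eq:w2}, Definition~\ref{def:ucp} applies to $w[u]-y$ and gives the second property.
\end{proof}

\begin{proposition}\label{prop:local}
No point of $\Sigma$ is detectable.
\end{proposition}

We rule out the three conditions of Definition~\ref{def:det} one at a time.

\begin{proof}[Proof for condition (a)]
Suppose that (a) holds in an open neighbourhood $U_1\subseteq\Omega\setminus C$ of a point $x_1\in\Sigma$.

\emph{Step 1: a touching point.} Choose $p\in O$ so close to $x_1$ that the closed ball of radius $|p-x_1|$ about $p$ lies in $U_1$, and take $p$ as the origin. Let $x_0$ be a point of $K$ nearest to the origin. Then $x_0\in U_1\cap\Sigma$, so $x_0\in D$ by \eqref{eq:sigma}. Write $x_0=\rho\omega$ with $\rho>0$ and $|\omega|=1$, choose a unit vector $\omega'\perp\omega$, and put
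\[
\Phi(x)=\frac{(\omega+i\omega')\cdot x}{|x|^2}.
\]
On $K$ we have $\re\Phi\leq1/|x|\leq1/\rho$, and $\re\Phi=1/\rho$ only at $x_0$. Let $U$ be a ball centred at $x_0$ with $\overline U\subset U_1\setminus\{0\}$, and put $\kappa=\gamma/\gamma_0$ in $U$.

\emph{Step 2: a pair of potentials.} Apply Lemma~\ref{lem:cgo} of the appendix to $\gamma_0$ and to $\bar\gamma_0$. For large $\lambda$ it gives a background solution $u^0$ and an adjoint solution $v^0$ in $U$ with
\begin{align*}
\nabla u^0&=\lambda\gamma_0^{-1/2}|x|^{2-n}e^{\lambda\Phi}\big(\nabla\Phi+\mathcal O(\lambda^{-1})\big),\\
\nabla v^0&=\lambda\bar\gamma_0^{-1/2}|x|^{2-n}e^{\lambda\Phi}\big(\nabla\Phi+\mathcal O(\lambda^{-1})\big),
\end{align*}
and $|u^0|+|v^0|=\mathcal O(e^{\lambda\re\Phi})$, uniformly in $U$. Note that $|\nabla\Phi|=\sqrt2/|x|^2$ does not vanish.

Let $\eta\in C_c^\infty(U)$ satisfy $0\leq\eta\leq1$ and $\eta=1$ near $x_0$. By compactness, there are $\veps>0$ and $\chi\in C_c^\infty(\Omega)$ such that $\chi=1$ near $K$ and $\re\Phi\leq1/\rho-2\veps$ on $\supp\chi\cap\supp\nabla\eta$. The function $R=\chi\nabla\cdot(\gamma_0\nabla(\eta u^0))$ is supported in this intersection. Fix $\psi\in C_c^\infty(O)$ with integral $1$, and define $e\in H^1_\diamond(\Omega)$ by
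\[
\int_\Omega A_0\nabla e\cdot\nabla\bar\phi\,dx=\int_\Omega\Big(R-\psi\int_\Omega R\Big)\bar\phi\,dx\quad\text{for all }\phi\in H^1(\Omega).
\]
Then $\eta u^0+e$ is a background solution near $K$, and
\[
\|\nabla e\|_\Omega+\|u^0\nabla\eta\|_K=\mathcal O\big(\lambda e^{\lambda(1/\rho-2\veps)}\big).
\]
On the other hand, $\kappa\neq1$ on a set of positive measure in every neighbourhood of $x_0$. Hence there is a $c>0$ such that, for large $\lambda$,
\[
N_\lambda:=\Big(\int_U|\kappa-1|\,\eta^2|\nabla u^0|^2\,dx\Big)^{1/2}\geq c\,e^{\lambda(1/\rho-\veps)}.
\]
Let $u=(\eta u^0+e)/N_\lambda$. Construct an adjoint solution $v$ near $K$ from $v^0$ in the same way, dividing by the same $N_\lambda$. With $E=\eta\nabla u^0/N_\lambda$ and $E'=\eta\nabla v^0/N_\lambda$, we have, as $\lambda\to\infty$,
\begin{gather}
\|\nabla u-E\|_K+\|\nabla v-E'\|_K\to0,\qquad\big|\bar\gamma_0E'-|\gamma_0|E\big|=\mathcal O(\lambda^{-1})|E|,\label{eq:EE}\\
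\int_U|\kappa-1||E|^2\,dx=1.\label{eq:norm}
\end{gather}
The lower bound for $N_\lambda$ holds for every $\veps>0$, with $c$ depending on $\veps$. Therefore $\|E\|_{K\setminus V}\to0$ for every neighbourhood $V$ of $x_0$, and $M\nabla u$ concentrates at $x_0$. Put $w=w[u]$. By \eqref{eq:w1} and Lemma~\ref{lem:conc}, $w\to0$ in $L^2(\Omega)$ and $\nabla w$ concentrates at $x_0$.

\emph{Step 3: two identities.} In $U$, put $G=E+\nabla w$ and $P=(\kappa-1)G$. Write $(X,Y)_*=\int_U|\gamma_0|X\cdot\bar Y\,dx$, with associated norm $\|\cdot\|_*$. The fields $E$, $E'$ and $G$ are bounded in $L^2(U,|\kappa-1|\,dx)$, and $P$ is bounded in $L^2(U)$.

Since $E=E'=0$ outside $U$, the right-hand side of \eqref{eq:pass} tends to zero. So does the contribution of $D\setminus U$ to $\bb(u,v)$. By \eqref{eq:EE}, the contribution of $D\cap U$ is $(P,E)_*+o(1)$. Thus
\begin{equation}\label{eq:id1}
(P,E)_*\to0.
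\end{equation}
Next take $\phi=\eta w|\gamma_0|/\bar\gamma_0$ in \eqref{eq:w2}. The terms in which the derivative does not fall on $w$ tend to zero. In the remaining term the factor $\eta$ may be dropped, since $\nabla w$ concentrates at $x_0$. This gives
\begin{equation}\label{eq:id2}
(P+\nabla w,\nabla w)_*\to0.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:id2},
\[
\|P\|_*^2-\|\nabla w\|_*^2=\|P+\nabla w\|_*^2+o(1).
\]
Hence $\|\nabla w\|_*^2=t_\lambda\|P\|_*^2+o(1)$ for some $t_\lambda\in[0,1]$. Insert $E=G-\nabla w$ into \eqref{eq:id1} and use \eqref{eq:id2} again. Since $\kappa-1+|\kappa-1|^2=(\kappa-1)\bar\kappa$, we obtain
\[
(P,G)_*+t_\lambda\|P\|_*^2=\int_U|\gamma_0|\big[(1-t_\lambda)(\kappa-1)+t_\lambda(\kappa-1)\bar\kappa\big]|G|^2\,dx\to0.
\]
Here $\kappa-1=(\gamma-\gamma_0)/\gamma_0$ and $(\kappa-1)\bar\kappa=|\kappa|^2(\gamma-\gamma_0)/\gamma$. Multiply by $a$ and take real parts. As $|\gamma|$ and $|\gamma_0|$ are bounded above and below, \eqref{eq:sector} yields $\int_U|\kappa-1||G|^2\,dx\to0$. It follows that $\|P\|_*\to0$, and then that $\|\nabla w\|_*\to0$. Hence $\int_U|\kappa-1||E|^2\,dx\to0$, which contradicts \eqref{eq:norm}.
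\end{proof}

\begin{proof}[Proof for condition (b)]
Suppose that $x_0\in\Sigma$ satisfies (b). Using \eqref{eq:onesided} if necessary, choose an open neighbourhood $U\subseteq\Omega\setminus C$ of $x_0$ such that \eqref{eq:coercive} holds a.e.\ in $U\cap K$. Let $V$ be an open ball centred at $x_0$ with $\overline V\subset U$. Let $\eta\in C_c^\infty(U)$ satisfy $\eta\geq0$ and $\eta=1$ on $V$.

The set $K_0=K\setminus V$ has the connected complement $O\cup V$. It contains $C$, but it does not contain the point $x_0\in D$. Let $u_j$ be given by Lemma~\ref{lem:loc}, and let $y_j$ be the corresponding functions from Lemma~\ref{lem:pass}. Then $y_j\to0$ in $H^1(\Omega)$. Put
\[
h_j=u_j+y_j,\qquad z_j=w[u_j]-y_j,\qquad E_j=\nabla h_j,\qquad Z_j=\nabla z_j.
\]
We have $\|h_j\|_{1,K_0}\to0$. By Lemma~\ref{lem:conc}, $z_j$ is bounded in $H^1(\Omega)$ and tends to zero in $L^2(\Omega)$. By \eqref{eq:y}, $z_j=0$ in $O$.

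The field $A_0E_j$ is divergence-free in $U$. So is $A(E_j+Z_j)=A\nabla(u_j+w[u_j])$, and so is their difference $J_j=ME_j+AZ_j$. The fields $J_j$ are bounded in $L^2(\Omega)$ and vanish in $O$. Testing the three equations with $\eta z_j$, $\eta z_j$ and $\eta h_j$, respectively, gives
\begin{align*}
\int_U\eta\,A_0E_j\cdot\bar Z_j\,dx&=-\int_{K_0}\bar z_j\,A_0E_j\cdot\nabla\eta\,dx,\\
\int_U\eta\,A(E_j+Z_j)\cdot\bar Z_j\,dx&=-\int_{K_0}\bar z_j\,A(E_j+Z_j)\cdot\nabla\eta\,dx,\\
\int_U\eta\,J_j\cdot\bar E_j\,dx&=-\int_{K_0}\bar h_j\,J_j\cdot\nabla\eta\,dx.
\end{align*}
The integrals on the right extend only over $K_0$, because their integrands vanish in $O\cup V$. All three tend to zero.

Now evaluate \eqref{eq:coercive} at $(E_j,Z_j)$. The inequality holds a.e.\ in $U\cap K$ by assumption, and both sides vanish in $U\cap O$. Multiplying by $\eta$ and integrating, we find $\|ME_j\|_V\to0$. Since $\|E_j\|_{K_0}\to0$, $D\subseteq V\cup K_0$, and $\|\nabla y_j\|_\Omega\to0$, it follows that $\|M\nabla u_j\|_\Omega\to0$. This contradicts $\|M\nabla u_j\|_\Omega=1$.
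\end{proof}

\begin{proof}[Proof for condition (c)]
Suppose that $x_0\in\Sigma$ satisfies (c). Choose coordinates $x=(x',t)$ in which $x_0=0$ and $\nu=e_n$. Let
\[
H(x)=\varphi(x')\psi(t)e_n,\qquad\varphi\in C_c^\infty(\R^{n-1}),\quad\psi\in C_c^\infty(0,\infty),
\]
and put $H_r=r^{-n/2}H(\cdot/r)$. By (c) and \eqref{eq:onesided}, $H_r$ is supported in $O$ for small $r$. Define $u_r\in H^1_\diamond(\Omega)$ by
\[
\int_\Omega A_0\nabla u_r\cdot\nabla\bar\phi\,dx=\int_\Omega H_r\cdot\nabla\bar\phi\,dx\quad\text{for all }\phi\in H^1(\Omega).
\]
This is a background solution near $K$. By Lemma~\ref{lem:conc}, $\nabla u_r$ concentrates at $0$ as $r\to0$. So the functions $y_r$ from Lemma~\ref{lem:pass} tend to zero in $H^1(\Omega)$. Consequently, $w_r=w[u_r]$ is bounded in $H^1(\Omega)$ and $\|\nabla w_r\|_O\to0$.

The rescaled fields $r^{n/2}(\nabla u_r)(r\,\cdot)$ and $r^{n/2}(\nabla w_r)(r\,\cdot)$, extended by zero, are bounded in $L^2(\R^n)$. Along a sequence $r\to0$ they converge weakly to curl-free fields $E$ and $Z$, and $Z=0$ for $t>0$. The rescaled coefficients are uniformly bounded and converge locally in measure. We may therefore pass to the limit in the equation for $u_r$ and in \eqref{eq:w1}. This gives, in all of $\R^n$,
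\begin{equation}\label{eq:limit}
\nabla\cdot(B_0E)=\nabla\cdot H,\qquad\nabla\cdot J=0,\quad\text{where }J=\begin{cases}B(E+Z)-B_0E,&t<0,\\0,&t>0.\end{cases}
\end{equation}

Take the Fourier transform in $x'$. As $E$ and $Z$ are curl-free and square integrable, for almost every $\xi\neq0$ we have $\hat E=(i\xi\hat u,\partial_t\hat u)$ and $\hat Z=(i\xi\hat z,\partial_t\hat z)$ with $\hat u(\xi,\cdot),\hat z(\xi,\cdot)\in H^1(\R)$. Moreover, $\hat z=0$ for $t\geq0$. Let $\mu_\pm$ and $\mu_\pm^0$ be the roots of \eqref{eq:roots} for $B$ and for $B_0$. For $t<0$, the equations \eqref{eq:limit} and square integrability force
\[
\hat u=\hat u(\xi,0)e^{\mu_+^0t},\qquad\hat u+\hat z=\hat u(\xi,0)e^{\mu_+t}.
\]
Since $\nabla\cdot J=0$, the last component of $\hat J(\xi,\cdot)$ lies in $H^1(\R)$ and is thus continuous at $t=0$. Hence
\begin{equation}\label{eq:match}
\big(m_B(\xi)-m_{B_0}(\xi)\big)\,\hat u(\xi,0)=0\quad\text{for a.e. }\xi.
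\end{equation}
With $b_0=e_n\cdot B_0e_n$, the first equation in \eqref{eq:limit} reads $b_0(\partial_t-\mu_+^0)(\partial_t-\mu_-^0)\hat u=\hat\varphi(\xi)\psi'(t)$. Its unique square integrable solution satisfies
\[
\hat u(\xi,0)=-\frac{\mu_+^0\,\hat\varphi(\xi)}{b_0(\mu_+^0-\mu_-^0)}\int_0^\infty e^{-\mu_+^0s}\psi(s)\,ds.
\]
Pick $\xi_0\neq0$ with $m_B(\xi_0)\neq m_{B_0}(\xi_0)$. We may choose $\varphi$ and $\psi$ so that the last expression is non-zero at $\xi_0$. By continuity, \eqref{eq:match} then fails in a neighbourhood of $\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_\beta(C)\geq0$. By \eqref{eq:sigma}, Proposition~\ref{prop:local} and the hypothesis, $\Hd(\Sigma)=0$. A relatively closed $\Hd$-null set does not disconnect a connected open subset of $\R^n$, so $(\Omega\setminus C)\setminus\Sigma$ is connected. The non-empty set $O$ is open and relatively closed in it. Therefore $\Omega\setminus C=O\cup\Sigma$. Since $M=0$ a.e.\ in $O$ and $\Sigma$ has Lebesgue measure zero, $M=0$ a.e.\ in the open set $\Omega\setminus C$. This means that $D\subseteq C$. Formula \eqref{eq:shape} now follows from Proposition~\ref{prop:easy}, because $D^\bullet$ is the smallest test set containing $D$.
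\end{proof}

\section{Perfectly matched jumps}\label{sec:pml}

Applied with $C=\emptyset$, Proposition~\ref{prop:local} shows that a single unmatched jump on $\partial D^\bullet$ forces $\Lambda(A)\neq\Lambda(A_0)$. We now show that no other jump has this property. The construction is a complex change of coordinates, as in a perfectly matched layer \cite{Berenger,Chew}, combined with a divergence-free antisymmetric term.

\begin{theorem}\label{thm:pml}
Let $x_0\in\Omega$, let $\nu$ be a unit vector, and let $B,B_0$ be constant matrices with $\re B>0$, $\re B_0>0$ and $m_B\equiv m_{B_0}$. Then there is an $A\in\Acal$ with the following properties.
\begin{itemize}
\item[(i)] $A-B_0$ is supported in a compact subset of $\{x\in\Omega:(x-x_0)\cdot\nu\leq0\}$.
\item[(ii)] $A(x)=B$ for all $x$ near $x_0$ with $(x-x_0)\cdot\nu<0$.
\item[(iii)] $\Lambda(A)=\Lambda(B_0)$, even when $\Gamma=\partial\Omega$.
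\end{itemize}
\end{theorem}

\begin{proof}
Take $x_0=0$ and $\nu=e_n$, and write
\[
B=\begin{pmatrix}B'&p\\q^{\rm T}&b\end{pmatrix},\qquad R=B'-\frac{pq^{\rm T}}{b},\qquad
\check B=\begin{pmatrix}R&p/b\\-q^{\rm T}/b&1/b\end{pmatrix}.
\]
We use the same notation with subscript $0$ for $B_0$. If $J=BE$, then $\check B$ maps $(E',J_n)$ to $(J',E_n)$, where a prime on a vector denotes its first $n-1$ components. It follows that $\re B>0$ if and only if $\re\check B>0$.

From \eqref{eq:roots} we get
\[
m_B(\xi)=\tfrac i2(q-p)\cdot\xi+\tfrac b2(\mu_+-\mu_-).
\]
The first term is odd in $\xi$. The second is even, and its square is $b\,\xi\cdot R\xi-\frac14((q-p)\cdot\xi)^2$. Hence $m_B\equiv m_{B_0}$ implies that $q-p=q_0-p_0$ and that the matrix $N=R-(b_0/b)R_0$ satisfies $N^{\rm T}=-N$. Define $d=(d',d_n)\in\C^n$ by $d'=(p_0-p)/b$ and $d_n=b_0/b-1$. Then
\begin{equation}\label{eq:check}
\check B=(1+d_n)\check B_0+\begin{pmatrix}N&-d'\\d'^{\rm T}&0\end{pmatrix}.
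\end{equation}

Extend $N$ to an $n\times n$ matrix by zeros. The tensor $\Theta_{ijk}=N_{ij}\nu_k+N_{jk}\nu_i+N_{ki}\nu_j$ is totally antisymmetric. For $\eta\in\R^n$ with $1+d\cdot\eta\neq0$, put
\[
Q(\eta)=\adj(I+d\eta^{\rm T})\,B_0\,(I+d\eta^{\rm T})^{-\rm T}+\Theta(\eta),\qquad\Theta(\eta)_{ij}=\sum_k\Theta_{ijk}\eta_k,
\]
where $\adj(I+d\eta^{\rm T})=(1+d\cdot\eta)I-d\eta^{\rm T}$.

Let $0\leq t\leq1$. The number $(1+td_n)/b_0=(1-t)/b_0+t/b$ has positive real part, so $Q(t\nu)$ is defined. If $J=B_0E$, then $Q(t\nu)$ maps
\[
\big(E',\ (1+td_n)E_n+td'\cdot E'\big)\quad\text{to}\quad\big((1+td_n)J'-td'J_n+tNE',\ J_n\big).
\]
By \eqref{eq:check}, this says that $\check Q(t\nu)=(1-t)\check B_0+t\check B$. Thus $Q(0)=B_0$ and $Q(\nu)=B$. Moreover, $\re Q$ is uniformly positive on a neighbourhood $W$ of the segment from $0$ to $\nu$.

Let $V\subset\Omega$ be a ball centred at $0$, and let $\zeta\in C_c^\infty(V)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ near $0$. Define
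\[
\varphi(x)=\zeta(x)\max\{-\delta,\min\{x_n,0\}\},\qquad A=Q(\nabla\varphi).
\]
For small $\delta>0$, the gradient $\nabla\varphi$ takes its values in a compact subset of $W$. Then $A\in\Acal$, and (i) and (ii) hold.

It remains to prove (iii). Let $u$ be an entire function on $\C^n$ with $\nabla\cdot(B_0\nabla u)=0$. Put $\Psi(x)=x+\varphi(x)d$ and $\tilde u=u\circ\Psi$. By the chain rule,
\[
A\nabla\tilde u=\adj(\Psi')\,\big((B_0\nabla u)\circ\Psi\big)+\Theta(\nabla\varphi)\nabla\tilde u.
\]
For smooth $\varphi$, the first term on the right is divergence-free by the Piola identity, and the second by the antisymmetry of $\Theta$. Mollification gives the same conclusion for our Lipschitz $\varphi$. Hence $A\nabla\tilde u-B_0\nabla u$ is divergence-free with compact support in $V$. Comparing with \eqref{eq:w1}, we find $w[u]=\tilde u-u$, which vanishes on $\partial\Omega$.

By Malgrange's theorem \cite[Theorem 7.3.6]{Hormander}, every smooth solution of a constant coefficient equation in the convex set $V$ is a $C^\infty(V)$-limit of entire solutions. Since $w[u]$ depends continuously on $\nabla u\in L^2(\supp\zeta)^n$, we conclude that $w[u_f]$ vanishes on $\partial\Omega$ for every $f$. By \eqref{eq:pairing}, this is (iii).
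\end{proof}

\section{Regularized reconstruction on a grid}\label{sec:alg}

Formula \eqref{eq:shape} involves infinitely many test sets and exact data. Here we reduce it to a finite procedure for inexact data. We use the shift regularization of \cite{GS17} and a peeling strategy like that of \cite{GS19}.

Assume the hypotheses of Theorem~\ref{thm:main}, and fix a positive $\beta\geq\beta_0$. Suppose that we have self-adjoint approximations with
\begin{equation}\label{eq:noise}
\|T_\beta^\delta(C)-T_\beta(C)\|\leq\delta\quad\text{for all test sets }C.
\end{equation}
This covers noise in $F$. It also covers restriction to finitely many currents from an orthonormal basis, since $F$ and the maps $f\mapsto\nabla u_f$ and $g\mapsto\nabla v_g$ into $L^2(\Omega)^n$ are compact.

Fix a grid of closed cubes in $\R^n$. Call a cube \emph{active} if $M\neq0$ on a subset of it of positive measure. A finite union of cubes contains $D$ if and only if it contains all active cubes. Let $C_0\supseteq D$ be a known test set that is a union of cubes, and let $D_{\rm grid}$ be the smallest test set containing all active cubes.

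\begin{algorithm}\label{alg:peel}
\quad
\begin{itemize}
\item[0.] Set $C=C_0$, with all cubes unmarked.
\item[1.] Choose an unmarked cube of $C$ that shares a face with a cube not in $C$. If there is none, return $C$.
\item[2.] Let $C'$ be the union of the other cubes of $C$. If $T_\beta^\delta(C')+\delta\id\geq0$, replace $C$ by $C'$. Otherwise, mark the chosen cube. Go to step 1.
\end{itemize}
\end{algorithm}

\begin{corollary}
Algorithm~\ref{alg:peel} performs at most one test per cube of $C_0$. There is a $\delta_0>0$ such that it returns $D_{\rm grid}$ whenever \eqref{eq:noise} holds with $\delta<\delta_0$.
\end{corollary}

\begin{proof}
Each test removes or marks a cube, which gives the first claim. Removing a cube with an exposed face keeps the complement connected, so every $C'$ is a test set.

If $T_\beta(C')\geq0$, the test in step 2 succeeds by \eqref{eq:noise}. If instead the spectrum of $T_\beta(C')$ has infimum $-s<0$, the test fails as soon as $2\delta<s$. Only finitely many sets $C'$ can occur. By Theorem~\ref{thm:main} and Proposition~\ref{prop:easy}, for small $\delta$ the test therefore succeeds exactly when $D\subseteq C'$. So a chosen cube is removed if and only if it is inactive.

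The returned set $C$ thus contains $D_{\rm grid}$, and all its cubes with an exposed face are active. Suppose that $C\neq D_{\rm grid}$. Then some interior point of a cube of $C$ lies in the connected open set $\Omega\setminus D_{\rm grid}$. Join it to a point of $\Omega\setminus C$ by a path in that set which avoids all grid faces of dimension at most $n-2$. The last point of the path in $C$ lies on an exposed face, hence in an active cube. This is impossible, because the path avoids $D_{\rm grid}$.
\end{proof}

\section{Conclusions}

We have shown that the outer shape of an inclusion is characterized by semidefiniteness tests in any bounded complex anisotropic background with unique continuation, under local conditions on the contrast. Self-adjointness is not needed anywhere, because the two potentials in the test solve mutually adjoint equations and can be steered independently. Among jumps across a flat interface, exactly the perfectly matched ones can go undetected.

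The test decides whether a given set contains the inclusion. We have not obtained a counterpart of the test that decides whether a small ball lies inside it, and we give no estimate for the noise threshold $\delta_0$.

\appendix
\section{Appendix: complex spherical waves}

The following solutions are Kelvin transforms of the complex geometrical optics solutions of \cite{SU}; compare \cite{Ide}. We need them for complex coefficients and with uniform bounds, and we obtain them by H\"ahner's periodic construction \cite{Hahner}.

\begin{lemma}\label{lem:cgo}
Let $U\subset\R^n$ be a ball with $0\notin\overline U$, and let $\gamma_0$ be smooth near $\overline U$ with $\re\gamma_0>0$. Let $\omega,\omega'\in\R^n$ be orthonormal, and put $\Phi(x)=(\omega+i\omega')\cdot x/|x|^2$. For all large $\lambda$, the equation $\nabla\cdot(\gamma_0\nabla u)=0$ has a smooth solution in $U$ of the form
\[
u=\gamma_0^{-1/2}|x|^{2-n}e^{\lambda\Phi}(1+r_\lambda),\qquad\|r_\lambda\|_{C^1(\overline U)}=\mathcal O(\lambda^{-1}).
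\]
\end{lemma}

\begin{proof}
Use the principal square root, and put $q=\gamma_0^{-1/2}\Delta\gamma_0^{1/2}$. Let $U'$ be the image of $U$ under $x\mapsto y=x/|x|^2$. Choose $\tilde q\in C_c^\infty(\R^n)$ with $\tilde q(y)=|y|^{-4}q(y/|y|^2)$ in $U'$. By the Liouville and Kelvin transforms,
\[
u(x)=\gamma_0^{-1/2}|x|^{2-n}h(x/|x|^2)
\]
solves the equation in $U$ whenever $\Delta h=\tilde qh$ in $U'$. Let $\zeta=\lambda(\omega+i\omega')$, so that $\zeta\cdot\zeta=0$. For $h=e^{\zeta\cdot y}(1+r)$, the equation for $h$ becomes
\begin{equation}\label{eq:faddeev}
(\Delta+2\zeta\cdot\nabla)r=\tilde q+\tilde qr.
\end{equation}

Rotate the coordinates so that $\omega=e_1$, and choose $L$ such that $(-L,L)^n$ contains $\overline{U'}$ and $\supp\tilde q$. Fix an integer $s>2+n/2$. Let $X$ be the Sobolev space of order $s$ on this cube spanned by the functions $e^{ik\cdot y}$ with $k\in\frac\pi L(\mathbb Z^n+\frac12e_1)$. The operator in \eqref{eq:faddeev} multiplies $e^{ik\cdot y}$ by
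\[
-|k|^2-2\lambda\,\omega'\cdot k+2i\lambda k_1,
\]
which has modulus at least $\pi\lambda/L$. Its inverse thus has norm at most $L/(\pi\lambda)$ on $X$. The function $\tilde q$ belongs to $X$, and multiplication by $\tilde q$ is bounded on $X$. For large $\lambda$, a Neumann series therefore solves \eqref{eq:faddeev} with $\|r\|_X=\mathcal O(\lambda^{-1})$. The solution is smooth in the open cube by elliptic regularity, and the Sobolev embedding gives the stated bound for $r_\lambda(x)=r(x/|x|^2)$.
\end{proof}

\end{document}
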